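\documentclass[aps,prl,reprint,groupedaddress]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\nh}{\hat n}
\newcommand{\nb}{\bar n}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\kHz}{\mathrm{kHz}}
\newcommand{\MHz}{\mathrm{MHz}}
\newcommand{\ns}{\mathrm{ns}}

\begin{document}

\title{Driven Reset of a Qubit Readout Resonator at the Quantum Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how completely a drive that is independent of the qubit state can
empty a nonlinear readout resonator, and we construct pulses that approach this
limit. Existing analytic pulses cancel the mean field, but the self-Kerr effect
also squeezes and heats the resonator. Starting from the master equation, we
find to leading order in the Kerr constant the minimum residual photon number
for any reset time, and the optimal trade-off between residual photons,
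measurement signal and cycle time. Both limits are approached by shaped pulses
with a pair of sidebands. For short durations $T$, these pulses outperform all
single-quadrature pulses by a factor that grows at least as $T^{-2}$ for a
ring-down and as $T^{-3}$ for a whole measurement cycle. At unrestricted drive
power we solve the problem for any Kerr strength and any number of qubit
states: a single pulse can match, for all of them at once, the best cooling
allowed by arbitrary Hamiltonian control of the resonator.
\end{abstract}

\maketitle

Dispersive readout is the standard way to measure a superconducting
qubit~\cite{Blais}. The qubit shifts the frequency of a resonator, and a
microwave pulse converts the shift into a signal. Photons that outlast the pulse
dephase the qubit~\cite{Gambetta}, so the time needed to remove them enters
every round of error correction. McClure \emph{et al.}~\cite{McClure} showed
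that this time need not be set by the resonator linewidth. Their CLEAR pulse
ends with two constant segments that empty a linear resonator for either qubit
state. At high power, where the self-Kerr nonlinearity matters, they tuned the
segments empirically, and they proposed as open problems the calculation of
optimal nonlinear pulses and the extension to several qubits. Depletion pulses
have since been tuned deep in the nonlinear regime~\cite{Bultink}, optimized
numerically~\cite{Boutin,Kurilovich,Chapple}, and simplified~\cite{Zhao,Lin}.
For a linear resonator, derivative corrections give an exact reset for any
number of qubit states~\cite{Motzoi}. With a mean-field Kerr correction added,
such pulses have taken a resonator from $\sim10^2$ to $\sim10^{-3}$ photons
within a measurement shorter than three decay times~\cite{Jerger}.

These advances leave open how empty a driven resonator can be made. A Kerr
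resonator does not stay in a coherent state. It is
squeezed~\cite{Drummond,Khezri}, and squeezing combined with loss heats
it~\cite{Ong}. Cancelling the mean field removes neither effect, and the large
excursions of a fast reset pulse make both worse. Master-equation
optimization~\cite{Boutin} includes these effects, but it does not certify that
a pulse is optimal. To our knowledge, no attainable limit on the residual
population is known.

Here we derive such limits and the pulses that approach them. For a weak
nonlinearity, we identify a combination of the two conditional squeezing
amplitudes and the pointer-state separation on which the drive has no direct
effect. It yields closed expressions for the smallest residual after a ring-down
[Eq.~\eqref{nmin}] and after a complete measurement [Eq.~\eqref{cycle}]. We
reach both with sidebands that control the Kerr squeezing, adapting a modulation
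used by Yuan \emph{et al.}~\cite{Yuan} for photon blockade, and we compare the
result with standard pulses. At unrestricted power, we show that one drive
saturates the majorization bound of De Palma \emph{et al.}~\cite{DePalma} for
any number of qubit states simultaneously [Eq.~\eqref{major}]. All results are
analytical, and the numbers we quote are values of the formulas.

We use the usual model of the reset problem~\cite{Boutin}. With the qubit or
qubits in state $j$, the resonator obeys
\begin{equation}
\label{model}
\begin{split}
\dot\rho_j&=-i[H_j+i(\epsilon a^\dagger-\epsilon^*a),\rho_j]
+\kappa\mathcal D[a]\rho_j,\\
H_j&=\Delta_j\nh+\tfrac12K_j\,a^{\dagger2}a^2 ,
\end{split}
\end{equation}
where $\nh=a^\dagger a$, $K_j\neq0$, and
$\mathcal D[a]\rho=a\rho a^\dagger-\frac12\{\nh,\rho\}$. The bath is at zero
temperature and $j$ does not change during the pulse. The drive $\epsilon(t)$ is
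complex and piecewise continuous. It is the same for all $j$ and does not depend
on the measurement record.

We first treat a weak nonlinearity, taking the $K_j$ to be fixed multiples of a
small parameter $K$. Terms written $O(K^m)$ are uniform over all drives with
$|\epsilon|\le E$, with constants that depend on $E$. We call a residual optimal
if, for every $E$, no drive goes below it at order $K^2$, and if for large $E$
some drive comes arbitrarily close to it. Physically, the Kerr shift must remain
small at the peak photon number.

The residual population $n_j=\mathrm{Tr}\,\nh\rho_j$ can be obtained from four
equations. Let the resonator start in vacuum, put
$\lambda_j=\kappa/2+i\Delta_j$, and solve with zero initial values
\begin{equation}
\label{odes}
\begin{aligned}
\dot\alpha_j&=-\lambda_j\alpha_j+\epsilon,&
\dot\gamma_j&=-\lambda_j\gamma_j-i|\alpha_j|^2\alpha_j,\\
\dot u_j&=-2\lambda_ju_j-i\alpha_j^2,&
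\dot h_j&=-\kappa h_j+\kappa|u_j|^2 .
\end{aligned}
\end{equation}
Then
\begin{equation}
\label{expand}
\begin{split}
\ev a_j&=\alpha_j+K_j\gamma_j+O(K^2),\\
n_j&=|\ev a_j|^2+K_j^2\,(|u_j|^2+h_j)+O(K^3).
\end{split}
\end{equation}
The three contributions to $n_j$ are the mean field, squeezing and heating. They
agree with the Gaussian description of Ref.~\cite{Khezri}, but we need no
Gaussian assumption.

To derive Eq.~\eqref{expand}, we drop the index $j$. Since $H$ commutes with
$\nh$, each moment satisfies
$\partial_t\ev{\nh^k}\le-\frac\kappa2\ev{\nh^k}+\mathrm{const}$, with a constant
independent of $K$. All moments are therefore bounded uniformly in $K$ and $t$.
With $b=a-\alpha$, the moments $M_{kl}=\ev{b^{\dagger k}b^l}$ obey exactly
\begin{equation}
\label{hier}
\begin{split}
\dot M_{kl}&=-(k\lambda^*+l\lambda)M_{kl}-iK(R_{kl}-R_{lk}^*),\\
R_{kl}&=\big\langle b^{\dagger k}\big[l\,a^\dagger a^2b^{l-1}
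+\tbinom l2a^2b^{l-2}\big]\big\rangle .
\end{split}
\end{equation}
Because the $R_{kl}$ are bounded, every $M_{kl}$ other than $M_{00}=1$ is
$O(K)$. On substituting $a=\alpha+b$, the moment $M_{00}$ appears only in
$R_{01}$ and $R_{02}$, with coefficients $|\alpha|^2\alpha$ and $\alpha^2$.
Hence $M_{01}=K\gamma+O(K^2)$ and $M_{02}=Ku+O(K^2)$, and apart from their
conjugates all other nontrivial moments are $O(K^2)$. It follows that
$R_{11}=K(|\alpha|^2\alpha\gamma^*+\alpha^2u^*)+O(K^2)$. Comparison with
Eq.~\eqref{odes} gives $M_{11}=K^2(|\gamma|^2+|u|^2+h)+O(K^3)$, and
$n=|\ev a|^2+M_{11}-|M_{01}|^2$ completes the derivation. The estimates are
uniform in time, so they also cover a resonator that has reached its steady
state.

Having quantified the residual, we consider one qubit, with $\Delta_\pm=\pm\chi$
and $\chi>0$, and a reset that runs from $t=0$ to $T$ after any earlier pulse.
We use the abbreviations
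\begin{equation}
\begin{aligned}
w&=e^{-\kappa(T-t)},&\I[X]&=\kappa\int_0^TwX\,dt,\\
r&=2\chi/\kappa,&G&=1+r^2(1-e^{-\kappa T}).
\end{aligned}
\end{equation}
Equation~\eqref{expand} becomes
\begin{equation}
\label{cost}
\begin{split}
n_j(T)&=|\ev a_j|^2+K_j^2\,[e^{-\kappa T}h_j(0)+J_j]+O(K^3),\\
J_j&=|u_j(T)|^2+\I[|u_j|^2].
\end{split}
\end{equation}
Writing $\alpha_\pm=s\pm d/2$ and $u_\pm=\mu\pm U/2$, we have
\begin{subequations}
\begin{align}
\dot d&=-\kappa d/2-2i\chi s,\label{deq}\\
\dot s&=-\kappa s/2-i\chi d/2+\epsilon,\label{seq}\\
\dot U&=-\kappa U-4i\chi\mu-2isd,\label{Ueq}\\
\dot\mu&=-\kappa\mu-i\chi U-i(s^2+d^2/4).\label{mueq}
\end{align}
\end{subequations}
The common field $s$ drops out between Eqs.~\eqref{deq} and \eqref{Ueq}:
\begin{equation}
\label{Yeq}
Y\equiv U-\frac{d^2}{2\chi},\qquad \dot Y=-\kappa Y-4i\chi\mu .
\end{equation}
Thus a change in the pointer separation $d$ forces a change in the differential
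squeezing $U$. The two can be decoupled only by holding a common squeezing $\mu$
for some time, and this heats the resonator.

Equation~\eqref{Yeq} bounds every reset pulse. A pulse with $n_\pm(T)=O(K^2)$
must have $\alpha_\pm(T)=O(K)$, so $Y(T)=U(T)$ up to $O(K^2)$. Integrating
Eq.~\eqref{Yeq} then gives
\begin{equation}
e^{-\kappa T}Y(0)=\sum_\pm\big(\pm u_\pm(T)+ir\,\I[u_\pm]\big).
\end{equation}
By the Cauchy--Schwarz inequality, the two terms have modulus at most
$\sqrt{GJ_\pm}$. Therefore
\begin{equation}
\label{region}
\sqrt{J_+}+\sqrt{J_-}\;\ge\;e^{-\kappa T}|Y(0)|/\sqrt G .
\end{equation}
Equality requires
\begin{equation}
\label{target}
u_\pm(t)=-irc_\pm\quad(0<t<T),\qquad u_\pm(T)=\pm c_\pm ,
\end{equation}
where $c_+$ and $c_-$ have the same phase and
$c_++c_-=e^{-\kappa T}Y(0)/G$. In that case $J_\pm=G|c_\pm|^2$.

We now construct pulses that approach every point on the boundary of
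Eq.~\eqref{region}. Choose any smooth paths $d(t)$ and $\mu(t)$ that match the
initial values of $d$, $s$ and $\mu$ and satisfy $d(T)=\dot d(T)=0$.
Equations~\eqref{deq} and \eqref{Yeq} then determine $s$, $Y$ and $U$. The
remaining condition, Eq.~\eqref{mueq}, would hold if $s^2$ were increased by
\begin{equation}
\label{Q}
Q=i(\dot\mu+\kappa\mu)-\chi U-s^2-d^2/4 .
\end{equation}
Sidebands supply this term. Take a smooth complex envelope $g(t)$ that vanishes
near $0$ and $T$, with $\int|g^2-Q|\,dt$ as small as desired, and apply
\begin{equation}
\label{pulse}
\begin{split}
\epsilon&=\dot s_\Omega+\kappa s_\Omega/2+i\chi d_\Omega/2,\\
s_\Omega&=i(\dot d_\Omega+\kappa d_\Omega/2)/2\chi,\\
d_\Omega&=d-2\sqrt2\,i\chi\,g\sin(\Omega t)/\Omega .
\end{split}
\end{equation}
The linear fields are then exactly $\alpha_\pm=s_\Omega\pm d_\Omega/2$, and they
vanish at $T$ for every $\Omega$. Since
$s_\Omega=s+\sqrt2\,g\cos\Omega t+O(1/\Omega)$, the source $\alpha_\pm^2$ in
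Eq.~\eqref{odes} equals $(s\pm d/2)^2+g^2$ plus oscillating terms and
$O(1/\Omega)$. Integration by parts shows that the oscillating terms contribute
$O(1/\Omega)$ to $u_\pm$. The squeezing amplitudes therefore follow
$\mu\pm U/2$ uniformly in time, to any desired accuracy.

The mean field $K_j\gamma_j(T)$ is removed by adding two final CLEAR segments,
each of length $\ell\le T/2$ with $\chi\ell<\pi$. Their complex amplitudes solve
two linear equations whose determinant is a nonzero multiple of
$e^{-\lambda_+\ell}-e^{-\lambda_-\ell}\neq0$. The amplitudes are $O(K)$, so they
leave $\ev a_\pm=O(K^2)$ and change the rest of Eq.~\eqref{cost} only by
$O(K^3)$.

To reach Eq.~\eqref{target}, take the constant values of $\mu$ and $U$ that it
prescribes, solve Eq.~\eqref{Yeq} for $Y$, and let $d$ be a square root of
$2\chi(U-Y)$. Approximate $\mu$ and $d$ almost everywhere by uniformly bounded
smooth paths that meet the end conditions and have $\mu(T)=(c_+-c_-)/2$. Then
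$U(T)=Y(T)\to c_++c_-$, and $J_\pm\to G|c_\pm|^2$ by dominated convergence.
Equation~\eqref{region} is thus sharp. The optimal pulse has three parts: a kick
that brings the pointer states to the required separation, a slow segment along
which the squeezing is held constant, and a final kick to the origin.

For the setting of Ref.~\cite{McClure}, the resonator starts in the steady state
of a tone midway between its two frequencies. With
$|\lambda|^2=\chi^2+\kappa^2/4$ and $\tan\theta=r$, Eq.~\eqref{odes} gives
$\alpha_\pm=\sqrt{\nb}\,e^{\mp i\theta}$,
$u_\pm=-i\nb e^{\mp3i\theta}/2|\lambda|$ and $h_\pm=\nb^2/4|\lambda|^2$. Hence
$Y(0)=\nb\sin\theta\,(4\sin^2\theta-1)/|\lambda|$. For $K_\pm=K$, the optimal
residual averaged over the qubit states is
\begin{equation}
\label{nmin}
\begin{split}
n_{\min}(T)&=\frac{K^2\nb^2e^{-\kappa T}}{\kappa^2+4\chi^2}
\left[1+\frac{C\,e^{-\kappa T}}{1+r^2(1-e^{-\kappa T})}\right],\\
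C&=\frac{r^2(3r^2-1)^2}{(1+r^2)^3}.
\end{split}
\end{equation}
The first term is the heat deposited during the measurement, which decays
freely. The second is the price of not knowing the qubit state, since
Eq.~\eqref{region} allows either $J_+$ or $J_-$ to vanish on its own. This price
is zero at $2\chi/\kappa=1/\sqrt3$. The device of Ref.~\cite{McClure} has
$\kappa/2\pi=1.1~\MHz$, $\chi/2\pi=1.3~\MHz$ and $K/2\pi\approx-14~\kHz$. For
$\nb=10$ and $T=240~\ns$, where a residual below $0.1$ was reported,
Eq.~\eqref{nmin} gives $5.5\times10^{-4}$. It rises only to $1.4\times10^{-2}$
as $T\to0$. These values exclude the thermal background of that device, which
was about $0.02$.

The same method optimizes a whole measurement, which starts in vacuum at $t=0$
and ends with a reset at $T$. We quantify the signal by
$S=\kappa\int_0^T|d|^2dt$, which is proportional to the squared signal-to-noise
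ratio. The optimal trade-off is
\begin{equation}
\label{cycle}
\frac12\sum_\pm\frac{n_\pm(T)}{K_\pm^2}\;\ge\;\frac{S^2}{16\chi^2F},
\end{equation}
where, with $\tau=\kappa T$,
\begin{equation}
\label{F}
F=e^\tau-1+2r^2(\sinh\tau-\tau)-\frac{r^4(\tau-1+e^{-\tau})^2}{G}.
\end{equation}
Every informative measurement therefore leaves photons behind at order $K^2$.

To prove Eq.~\eqref{cycle}, put $y=|Y|$, $q=y+\dot y/\kappa$ and $f=1/w-1$.
Equation~\eqref{Yeq} implies $|q|\le2r|\mu|$ almost everywhere. Since $y(0)=0$,
we have $y(T)=\I[q]$ and $\kappa\int_0^Ty\,dt=\I[fq]$. Using $U(T)=Y(T)$ and
$|d|^2\le2\chi(|U|+y)$, we obtain for any real $\nu$
\begin{equation}
\begin{split}
2(J_++J_-)&\ge\I[|U|^2]+\I[q]^2+\I[q^2]/r^2,\\
S/2\chi&\le\I[|U|/w]+\nu\,\I[q]+\I[(f-\nu)q].
\end{split}
\end{equation}
The Cauchy--Schwarz inequality bounds $(S/2\chi)^2$ by $2(J_++J_-)$ times
$\I[w^{-2}]+\nu^2+r^2\I[(f-\nu)^2]$. At $\nu=r^2\I[f]/G$ this factor equals $F$,
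because $\I[w^{-2}]=e^\tau-1$, $\I[f]=\tau-1+e^{-\tau}$ and
$\I[f^2]=2(\sinh\tau-\tau)$. This establishes the bound.

For equality, take $A>0$ and set $U=-A/w$ and $\mu=iAr(f-\nu)/2$ for $0<t<T$,
with $\mu(T)=0$. Equation~\eqref{Yeq} gives
\begin{equation}
Y=Ar^2e^{-\kappa t}\big[\kappa t\,e^{\tau}-(1+\nu)(e^{\kappa t}-1)\big].
\end{equation}
The bracket is concave and vanishes at $t=0$, and $Y(T)=A\nu\ge0$. Hence
$Y\ge0$ throughout, $q=Ar^2(f-\nu)$, and every inequality above is saturated,
with $J_+=J_-$. The pulse of Eq.~\eqref{pulse} approaches these paths as before.

We next compare with single-quadrature pulses, for which $\epsilon$ is real up
to $O(K)$. This class contains CLEAR and the derivative pulses of
Refs.~\cite{Motzoi,Jerger} with a real envelope, together with any $O(K)$
correction that cancels their mean field. For a real drive $|u_-|=|u_+|$, and
Eq.~\eqref{odes} gives $\alpha_+=e^{-\kappa t/2}(iz-\dot z/\chi)$ with $z$ real.
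Reset requires $z(T)=0$, and an integration by parts yields
\begin{multline}
\label{real}
e^{2\lambda_+T}u_+(T)=u_+(0)+z(0)^2/\chi\\
-i\int_0^Te^{2i\chi t}\big(\dot z^2/\chi^2-3z^2\big)\,dt .
\end{multline}
For $\chi T<\pi/2$, multiplying the integral by $e^{-i\chi T}$ and taking the
real part shows that its modulus is at least
$\cos(\chi T)\int\dot z^2/\chi^2-3\int z^2$. In a ring-down from the steady
state, $\int z^2\le T^2\int\dot z^2$ and
$\int\dot z^2\ge z(0)^2/T=\chi^2\nb/|\lambda|^2T$. In a whole cycle $z(0)=0$, so
$\int\dot z^2\ge(\pi/T)^2\int z^2$ and $\int z^2\ge S/4\kappa$. At order $K^2$,
every single-quadrature pulse therefore leaves
\begin{equation}
\label{gap}
\frac{n_\pm(T)}{K_\pm^2}\ge[1-O(T)]\times
\begin{cases}
\dfrac{\nb^2}{|\lambda|^4T^2}&\text{(ring-down)},\\[10pt]
\dfrac{\pi^4S^2}{16\kappa^2\chi^4T^4}&\text{(cycle)}.
\end{cases}
\end{equation}
Since $F\simeq\kappa T$ at short times, these residuals exceed the optimal ones
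by the factors $4/[(1+C)|\lambda|^2T^2]$ and $\pi^4/(\kappa\chi^2T^3)$.

For a short ring-down, the improvement costs only a constant factor in photon
number. By Eq.~\eqref{deq}, any state-independent reset must reach
$|s|^2\ge\nb e^{-\kappa T}/|\lambda|^2T^2$. Let $d$ and $\mu$ fall to zero along
a smoothed linear ramp. Then $s$ is real, $Q=-s^2+O(1/T)$, and the field is
approximately $s(1+i\sqrt2\cos\Omega t)$, the modulation of Ref.~\cite{Yuan}.
Its peak photon number is asymptotically three times the unavoidable one. Since
$\mu$ and $U$ stay bounded and $Y(T)=Y(0)+O(T)$, the residual tends to
$n_{\min}(0)$. The sidebands do require more bandwidth, and a drive amplitude
that grows with $\Omega$.

The gain is also large at durations already in use. Given any linear reset pulse
that starts from vacuum, we may keep its path $d(t)$ and choose $\mu\equiv0$.
Then $Y\equiv0$, and the recipe reduces to
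\begin{equation}
\label{simple}
g^2=-s^2-\tfrac34d^2,\qquad
n_\pm(T)=\frac{K_\pm^2}{16\chi^2}\,\I[|d|^4].
\end{equation}
Reference~\cite{Jerger} used $d\propto\sin^3(\pi t/T)$ with $T=500~\ns$,
$\kappa/2\pi=0.565~\MHz$ and $\chi/2\pi=0.299~\MHz$. For this pulse the integral
in Eq.~\eqref{real} is elementary. Even with perfect cancellation of the mean
field, the squeezing term alone leaves $0.77\,(K_\pm S/\chi)^2$ photons. Adding
the sidebands of Eq.~\eqref{simple} lowers the coefficient to $0.034$, and the
optimum of Eq.~\eqref{cycle} is $0.0093$. At equal signal and duration, and to
leading order in $K$, these are reductions by factors of more than $20$ and
$80$.

To go beyond a weak nonlinearity and a single qubit, we now remove the
restriction on the drive power. Let there be $N$ states $j$ with distinct pairs
$(\Delta_j,K_j)$ and arbitrary initial resonator states $\rho_j(0)$. Denote by
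$p_{j0}\ge p_{j1}\ge\cdots$ the eigenvalues of $\rho_j(0)$, and by
$\rho_j^\downarrow=\sum_kp_{jk}|k\rangle\langle k|$ its rearrangement in the
Fock basis. A state of this form is called passive. With
$\Phi_t=e^{\kappa t\mathcal D[a]}$, every drive gives
\begin{equation}
\label{major}
\rho_j(T)\prec\Phi_T(\rho_j^\downarrow),
\end{equation}
meaning that for each $m$ the $m$ largest eigenvalues on the left sum to no more
than those on the right. In particular,
$n_j(T)\ge e^{-\kappa T}\sum_kk\,p_{jk}$. We show that, conversely, for any
$T>0$ a single drive brings all $N$ states arbitrarily close in trace norm to
$\Phi_T(\rho_j^\downarrow)$. The vacuum probability, which is the figure of
merit of Ref.~\cite{Boutin}, thus has the exact optimum
\begin{equation}
\label{vac}
\sup_\epsilon\,\langle0|\rho_j(T)|0\rangle=\sum_kp_{jk}(1-e^{-\kappa T})^k ,
\end{equation}
and it is approached for all $j$ at once. Knowledge of the qubit state then
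gives no advantage.

The limits taken below use two standard results on contraction
semigroups~\cite{Engel}. One is the Trotter product formula. The other is the
Trotter--Kato theorem, by which convergence of generators on a core of the
limiting generator implies strong convergence of the evolutions. Our core
consists of the operators with rapidly decreasing Fock matrix elements. Each
limiting generator is of one of two types. It may be a Hamiltonian that is
essentially self-adjoint on rapidly decreasing vectors. Otherwise it combines
loss with a Hamiltonian that is a polynomial in $\nh$ plus terms at most
quadratic in $a$ and $a^\dagger$. In the second case all moments of $\nh$ stay
finite, so the chosen operators form an invariant dense subspace and hence a
core.

Equation~\eqref{major} is a direct consequence of Ref.~\cite{DePalma}, where it
is proved that $\Phi_t(\rho)\prec\Phi_t(\rho^\downarrow)$ and that
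$\Phi_t(\rho^\downarrow)$ is passive. Between passive states, majorization is
the stochastic ordering of photon numbers, which loss preserves. Thus if
$\rho\prec\sigma$ with $\sigma$ passive, then
$\Phi_t(V\rho V^\dagger)\prec\Phi_t(\sigma)$ for every unitary $V$. Iterating
this in the product formula gives Eq.~\eqref{major} for piecewise-constant
drives, and the general case follows by approximation. The argument does not
depend on the form of $H_j$.

Such bounds are attained when fast unitary control is assumed~\cite{Malvetti}.
Here we must produce that control for all $j$ with one linear drive, in the
presence of loss. We build on the generation of gates from a Kerr
term~\cite{Lloyd}, its acceleration by large displacements for a single known
oscillator~\cite{Yuan}, displacement-enhanced conditional
operations~\cite{Eickbusch}, and Hamiltonian amplification by
squeezing~\cite{Arenz}.

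Say that a list of $N$ channels costs time $t$ if it is a strong trace-norm
limit of evolutions under Eq.~\eqref{model} whose durations tend to $t$. Since
channels are contractions, costs add under composition and pass to limits. Call
a list free if it costs zero time. Call a list of Hamiltonians $A_j$ available
if the unitaries $e^{-i\sigma A_j}$ are free for every real $\sigma$. Additive
constants in $A_j$ are irrelevant. Short, strong kicks make every common
quadrature $x_\phi=(e^{i\phi}a^\dagger+e^{-i\phi}a)/\sqrt2$ available. We write
$x=x_0$ and $p=x_{\pi/2}$, and show in five steps that every list of unitaries
is free.

First, alternate rapidly between undriven evolutions conjugated by the
displacements $a\to a\pm\beta$, with $\beta=|\beta|e^{i\phi}$. All terms odd in
$\beta$ cancel. What remains is the loss $\kappa\mathcal D[a]$ and the
Hamiltonian $H_j+K_j|\beta|^2(\nh+x_\phi^2)$. Evolving for a time
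$\sigma/|\beta|^2$ and letting $|\beta|\to\infty$ shows that
$e^{-i\sigma K_j(\nh+x_\phi^2)}$ is free for $\sigma\ge0$. The spectrum of
$\nh+x_\phi^2$ is equally spaced. By Dirichlet's simultaneous approximation
theorem, all $N$ unitaries return close to the identity, up to phases, at
arbitrarily large $\sigma$. Negative $\sigma$ is therefore free as well. The
operators $\nh+x_\phi^2$ span the quadratic Hamiltonians $X$, which form the
algebra $\mathfrak{sl}_2=[\mathfrak{sl}_2,\mathfrak{sl}_2]$. Sums and
commutators within this finite-dimensional setting make $K_j^mX$ available for
all $m\ge1$. Some polynomial without constant term equals $1$ at every $K_j$, so
all common rotations and squeezers are free.

Second, conjugate the undriven evolution by the squeezer
$a\to(\xi x+ip/\xi)/\sqrt2$. The generator consists of the Hamiltonian
$K_j\xi^4x^4/8$ and terms of order $\xi^2$, which include the loss. Evolving for
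a time $8\sigma/\xi^4$ with $\xi\to\infty$, and rotating, shows that
$e^{-i\sigma K_jx_\phi^4}$ is free for $\sigma\ge0$. Now
\begin{equation}
\label{quartic}
x_0^4+x_{\pi/3}^4+x_{2\pi/3}^4=\tfrac92\,\nh(\nh+1)+\tfrac94 .
\end{equation}
The product formula and the same recurrence argument make $K_j\nh(\nh+1)$
available. Solving Eq.~\eqref{quartic} for $-x_0^4$ and using the product
formula again makes $K_jx^4$ available with either sign.

Third, since $K_j\nh(\nh+1)$ and $K_j\nh$ are available, we can cancel the Kerr
term during undriven evolution. The linear resonator, evolved for a time $t$,
thus costs time $t$. Conjugate it by $a\to a+\beta$, take $t=\sigma/|\beta|$,
and let $|\beta|\to\infty$. The result is a displacement generated by
$\sqrt2\,\Delta_jx_\phi$ and a common linear term due to the loss. Undoing the
common part shows that $\Delta_jx_\phi$ is available.

Fourth, let $\mathcal A$ be the linear space of real vectors $(v_j)$ for which
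$v_jx$, and hence every $v_jx_\phi$, is available. It contains $(1)$ and
$(\Delta_j)$. Given $v,v'\in\mathcal A$, we can shift $x$ in $K_jx^4$ by $1$,
$v_j$ and $v'_j$. All the resulting Hamiltonians commute, and their mixed third
difference is $24K_jv_jv'_j\,x$ plus a constant. Hence
$(K_jv_jv'_j)\in\mathcal A$, so the vectors $(K_jv_j)$ form an algebra under
componentwise multiplication. This algebra contains $(K_j)$ and $(K_j\Delta_j)$.
It separates the indices and vanishes at none of them, so it is all of
$\mathbb R^N$. We can therefore displace the resonator for any single $j$ while
leaving the others untouched.

Fifth, conjugate such a displacement by the available Kerr evolution, which acts
as $e^{-i\vartheta\nh(\nh+1)/2}$ for the chosen $j$. This multiplies the term
$|k-1\rangle\langle k|$ of $x_\phi$ by $e^{-ik\vartheta}$ and has no net effect
for other $j$. Sum over $\vartheta=2\pi m/L$, $m=0,\dots,L-1$, with weights
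$(2/L)\cos l\vartheta$. Only the terms with $k\equiv\pm l\pmod L$ survive, and
for large $L$ they form disjoint two-level blocks. As $L\to\infty$ we obtain
rotations of the single pair $|l-1\rangle,|l\rangle$ about any equatorial axis.
These generate the special unitary group on any finite number of Fock states,
and the union of those groups is strongly dense among all unitaries. Every list
of unitaries is therefore free.

We finally choose unitaries that take each $\rho_j(0)$ close to
$\rho_j^\downarrow$, apply them in a negligible time, and switch off the drive.
A passive state commutes with $H_j$ and evolves under $\Phi_t$ alone, which
proves the converse to Eq.~\eqref{major}. This construction is a statement about
the model. It needs unbounded photon numbers, at which a real transmon leaves
the dispersive regime, and it controls the trace distance but not the mean
photon number. It is consistent with Eq.~\eqref{nmin} because there $K\to0$ is
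taken before $E\to\infty$.

In summary, the smallest residual population after a state-independent reset of
a Kerr resonator has been found in two regimes. For a weak nonlinearity it is
given in closed form, both for a ring-down and for a whole measurement, and it
is approached by pulses with two sidebands. Their advantage over
single-quadrature pulses grows without bound as the pulse is shortened. At
unrestricted power, the optimum depends only on the spectrum of the initial
state and on $\kappa T$, for any nonlinearity and any number of qubit states.
Remaining questions include the optimum at a fixed peak photon number and
bandwidth, the effect of a Purcell filter, and an experimental test of
Eq.~\eqref{simple}, for which the Ramsey diagnostic of Ref.~\cite{McClure} would
be a natural starting point.

\end{document}
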